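\documentclass[letterpaper,11pt]{amsart}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{Accelerating a Classical Matrix Preconditioning Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Osborne-Parlett-Reinsch iteration balances a matrix by rescaling one row and column at a time. For the $L_\infty$ norm, Schulman and Sinclair proved that a two-phase variant reduces the imbalance of an irreducible $n\times n$ matrix from $\rho$ to $\ep$ in $O(n^3\log(n\rho/\ep))$ operations. No order of the classical operations can lower the exponent~3. We show that a different choice of scaling factors lowers it to~2. Our variant is deterministic, approaches the same limit as theirs, and in cyclic order needs $O(n^2\log n\,\log(n\rho/\ep))$ operations. Each operation is still local, and costs only a polylogarithmic factor more than a classical one. The running time on a matrix with $m$ non-zero entries thus drops from $\Ot(n^2m)$ to $\Ot(nm)$. The exponent~2 is optimal among local iterations in cyclic or random order. The variant stores $O(\log^3n)$ numbers per index. We also give a randomized variant that stores nothing extra at the indices, computes each scaling factor from the same two maxima as the classical rule, and needs $\Ot(n^{5/2})$ operations.
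\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and discussion of results}
Eigenvalue routines usually begin by replacing their input $A$ with a matrix $D^{-1}AD$, where $D$ is diagonal, in which every row has about the same norm as the corresponding column. The standard method for finding $D$ is due to Osborne~\cite{Osb} and to Parlett and Reinsch~\cite{PR}. It visits the indices repeatedly, and at each visit it equalizes the norms of one row and column.

We consider the $L_\infty$ norm. Let $A$ be an irreducible real or complex $n\times n$ matrix, $n\ge2$, with $m$ non-zero entries. Write $\Out_v$ and $\In_v$ for the logarithms of the largest magnitudes in row $v$ and column~$v$. The \emph{imbalance} of $A$ is $\max_v|\Out_v-\In_v|$, and $A$ is \emph{$\ep$-balanced} if this is at most~$\ep$. To \emph{raise $v$ by $r$} is to multiply column $v$ by $e^r$ and divide row $v$ by~$e^r$. The classical balancing operation uses $r=(\Out_v-\In_v)/2$.

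Schulman and Sinclair~\cite{SS} analyzed a variant that picks indices at random and has two phases. The first performs only operations with $r>0$, and the second only those with $r<0$. They proved that, starting from imbalance $\rho$, it produces an $\ep$-balanced matrix with high probability after $O(n^3\log(n\rho/\ep))$ operations. This takes time $\Ot(n^2m)$, where $\Ot$ hides powers of $\log(n\rho/\ep)$. The exponent 3 is attained on a directed cycle, where the iteration is a diffusion.

Linear diffusions can be sped up by over-relaxation or momentum. It is natural to ask whether the same is true of this nonlinear process, on all inputs and without giving up its local character. Call an iteration \emph{local} if every index has a state, which includes its accumulated scaling, and an \emph{operation at $v$} changes only the state of~$v$. The operation may read row and column~$v$, the state of~$v$, and the states of those $u$ with $a_{uv}\ne0$ or $a_{vu}\ne0$. It may also use $n$, $\ep$, an upper bound $\rho\ge\ep$ on the initial imbalance, the sequence of indices, and shared random bits. Initial states do not otherwise depend on~$A$. A \emph{round} is a stretch of operations that visits every index at least once, and a \emph{sweep} is a round that visits every index exactly once.

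Our main result saves a factor of $n$, up to logarithms.

\begin{theorem}\label{thm:main}
There is a deterministic local iteration which, for every irreducible $A$ and every order of the indices, outputs an $\ep$-balanced matrix $D^{-1}AD$ after $O(n\log n\,\log(n\rho/\ep))$ rounds. In cyclic order this is
\[
O\bigl(n^2\log n\,\log(n\rho/\ep)\bigr)
\]
operations. The state of an index consists of $O(\log^3n)$ numbers, and an operation takes $O(\log^4n)$ arithmetic steps per non-zero entry of its row and column. Each entry of the output is within a factor $e^{\ep/2}$ of the corresponding entry of the limit of the two-phase algorithm of~\cite{SS}.
\end{theorem}

The cubic bound can be beaten even without extra state. Call a local iteration \emph{memoryless} if the amount by which it raises $v$ depends on the matrix only through the current values of $\In_v$ and $\Out_v$, as in the classical rule. As in~\cite{SS}, ``w.h.p.'' means with probability tending to 1 as $n\to\infty$.

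\begin{theorem}\label{thm:memless}
Let $S=\lceil\log_2(8n^2\rho/\ep)\rceil$. There is a randomized memoryless iteration which, for every irreducible $A$ and every sequence of sweeps, performs $O(n^{5/2}S\log S)$ operations and outputs a matrix $D^{-1}AD$ that is $\ep$-balanced w.h.p. An operation takes $O(1)$ more arithmetic steps than a classical one.
\end{theorem}

Two simple lower bounds show that the scaling factors had to be changed, and that the exponent in Theorem~\ref{thm:main} cannot be improved. The first is a form of the known bound for the cycle~\cite{Chen,SS}.

\begin{theorem}\label{thm:lower}
Let $n$ be even, $\rho=2$ and $\ep=1/(2n)$.
\begin{enumerate}
\item[(i)] On some input, every sequence of classical operations that achieves $\ep$-balance has length $\Omega(n^3)$.
\item[(ii)] In cyclic or uniformly random order, every local iteration that achieves $\ep$-balance with probability at least $2/3$ on each input needs $\Omega(n^2)$ operations, however large its states are.
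\end{enumerate}
\end{theorem}

{\bf Remark.} In cyclic order the running times in Theorems~\ref{thm:main} and~\ref{thm:memless} are $\Ot(nm)$ and $\Ot(n^{3/2}m)$. In uniformly random order a round lasts $O(n\log n)$ operations on average, so the count in Theorem~\ref{thm:main} gains one factor of $\log n$. We have not optimized constants, and we make no claim about performance in practice.

We now outline the proofs. A raising phase has a unique limit~\cite{SS}. This gives each index a \emph{height}, the amount by which it has yet to be raised, and a \emph{level}, the limiting value of~$\In_v$. We want heights of size $H$ to fall by roughly $H/n$ per round, although the local imbalances may be as small as $H/n^2$. An index must therefore learn that a long step is safe. The evidence lies far upstream in the graph of the matrix, and which upstream entries are relevant depends on the level, which is unknown.

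In Theorem~\ref{thm:main} each index keeps a table of statements of the form ``if my level is at least $\lambda$, then my height is at least $C(\lambda)$.'' These pass along edges by a simple recursion. The tables must be compressed after every operation, and ordinary rounding would lose a little at each of up to $n$ edges. We compress along dyadic intervals of~$\lambda$, so that a statement is weakened only $O(\log n)$ times, however far it travels.

In Theorem~\ref{thm:memless} an index takes a long step without evidence whenever one of a sparse set of \emph{markers} lies between $\In_v$ and $\Out_v$, up to a small tolerance. This can overshoot the limit, but the error grows only at levels close to a marker. Moving the markers on a random schedule keeps it small. Both analyses measure progress against the same comparison function, which we construct in Section~\ref{sec:comparison}.

\subsection{Related work}
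Chen~\cite{Chen} proved that the $L_\infty$ iteration converges. The first bound on its rate for general inputs is that of~\cite{SS}. That paper is the closest to ours, and we use its two phases, its heights and levels, and the facts collected in Proposition~\ref{prop:SS}. For finite $p$, the $L_p$ iteration was analyzed by Ostrovsky, Rabani and Yousefi~\cite{ORY1,ORY2}, by Altschuler and Parrilo~\cite{AP}, and by Cai, Altschuler and Diakonikolas~\cite{CAD}. Their bounds are polynomial in $1/\ep$.

There are also algorithms that are not local. Schneider and Schneider~\cite{Sch} balance a matrix exactly by repeatedly contracting cycles of maximum mean weight, and Young, Tarjan and Orlin~\cite{YTO} do so in time $O(nm+n^2\log n)$. Orlin and V\'egh~\cite{OV} obtain a constant-factor multiplicative approximation for the related min-balancing problem in time $O(m\sqrt n\log n)$. We do not improve on these algorithms. Theorem~\ref{thm:main} shows that a local iteration can match the bound of~\cite{YTO} up to logarithms, which closes the factor-$n$ gap discussed in~\cite{SS}.

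Quadratic speedups of linear diffusions are classical~\cite{Young,DHN}. The $L_\infty$ iteration is a directed relative of the tug-of-war game of Peres, Schramm, Sheffield and Wilson~\cite{PSSW}, and our comparison functions were suggested by their backtracking strategy. Amir, Nazarov and Peres~\cite{ANP} give sharp rates for the corresponding unaccelerated dynamics on undirected graphs. The recursion for our tables is a form of Lindley's~\cite{Lin}. Limiting accumulated error by recursive bisection of a parameter is an idea used for offline incremental shortest paths~\cite{MMNNS,GK}. Here every index does its own bisection, from data that are already approximate.

\section{Preliminaries}
Let $G$ be the strongly connected digraph on $V=\{1,\dots,n\}$ with an edge $u\to v$ of weight $\alpha_{uv}=\log|a_{uv}|$ whenever $a_{uv}\ne0$. Loops are allowed. A \emph{scaling} is a vector $x\in\mathbb R^V$, which stands for $D=\mathrm{diag}(e^{x_v})$ and gives the weights
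\[
\alpha^x_{uv}=\alpha_{uv}+x_v-x_u .
\]
The algorithms start at $x=0$, and raising $v$ by $r$ adds $r$ to~$x_v$. Let $\Out_v(x)$ and $\In_v(x)$ be the largest weights leaving and entering~$v$. A scaling is \emph{raising-balanced} if $\Out_v(x)\le\In_v(x)$ for all~$v$, \emph{lowering-balanced} if the reverse inequalities hold, and \emph{balanced} if it is both. Norms are sup norms, and inequalities between vectors are coordinatewise. From the definitions,
\begin{equation}\label{eq:mono}
x\le y\quad\Longrightarrow\quad \Out_v(x)\le\Out_v(y)+(y_v-x_v),\qquad \In_v(x)\ge\In_v(y)-(y_v-x_v).
\end{equation}
The \emph{classical raising operation} raises $v$ by $\max\{0,(\Out_v-\In_v)/2\}$. Transposing $A$ and negating $x$ turns any raising procedure into a lowering procedure, so we describe only the former.

\begin{prop}[Schulman and Sinclair~\cite{SS}]\label{prop:SS}
Starting from $x$, all sequences of classical raising operations that visit each vertex infinitely often converge to the same raising-balanced scaling~$x^R$. Likewise, lowering operations converge to a lowering-balanced scaling~$x^L$. The scaling $(x^R)^L$ is balanced. If $\alpha^x$ has imbalance at most~$\rho$, then $\|x^R-x\|$ and $\|x^L-x\|$ are at most $n^2\rho$.
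\end{prop}

The limit of the two-phase algorithm is thus given by $(0^R)^L$. By~\eqref{eq:mono}, a classical raising operation preserves the inequality $x\le y$ when $y$ is raising-balanced. Hence $x^R$ is the least raising-balanced scaling that is at least~$x$. Similarly, $x^L$ is the greatest lowering-balanced scaling that is at most~$x$. Both maps are monotone and commute with adding a constant, so neither increases distances.

Our algorithms are divided into \emph{passes}. In analyzing a raising pass that starts at $x^0$, we write
\[
z=(x^0)^R,\qquad \beta=\alpha^z,\qquad \ell_v=\In_v(z),\qquad h_v=z_v-x_v ,
\]
where $x$ is the current scaling. We call $\ell_v$ the \emph{level} and $h_v$ the \emph{height} of~$v$. (Our heights have the opposite sign to those of~\cite{SS}.) Levels are fixed during the pass, and heights never increase. Every edge satisfies
\begin{equation}\label{eq:basic}
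\alpha^x_{uv}=\beta_{uv}+h_u-h_v,\qquad \beta_{uv}\le\min\{\ell_u,\ell_v\},
\end{equation}
where the inequality uses the fact that $z$ is raising-balanced. Let $Z=\{v:z_v=x^0_v\}$.

\section{A comparison function}\label{sec:comparison}
We construct a function $\varphi$ that vanishes on $Z$ and that will bound the heights, up to a term decreasing in time. The first step is a variant of a lemma in~\cite{SS}.

\begin{lemma}\label{lem:exit}
Let $Z\subseteq Y\subsetneq V$, and let $\Lambda$ be the largest level of a vertex outside~$Y$. Then some edge from $V\setminus Y$ to $Y$ has $\beta$-weight~$\Lambda$.
\end{lemma}
\begin{proof}
Suppose not, and let $U$ be the set of vertices outside $Y$ of level~$\Lambda$. By~\eqref{eq:basic}, an edge with tail in $U$ has weight at most~$\Lambda$, and if it has weight $\Lambda$ then its head is in~$U$. Let $U'$ be a sink strongly connected component of the graph on $U$ formed by the edges of weight~$\Lambda$. Decrease $z$ on $U'$ by a small amount. The result is still at least~$x^0$, since $U'\cap Z=\emptyset$. We show that it is raising-balanced, contradicting the minimality of~$z$.

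Outside $U'$, outgoing weights can only fall and incoming weights can only rise. Let $v\in U'$. All edges leaving $U'$ had weight less than~$\Lambda$, so $\Out_v$ stays at most~$\Lambda$. If $v$ has an incoming edge of weight $\Lambda$ from~$U'$, that edge is unchanged. Otherwise $U'=\{v\}$ and $\Out_v(z)<\Lambda=\In_v(z)$, and the strict inequality persists.
\end{proof}

By repeated use of the lemma we obtain sets $Z=Z_1\subset Z_2\subset\dots\subset Z_{q+1}=V$, with $Z_{j+1}=Z_j\cup\{v_j\}$, such that $v_j$ has an edge into $Z_j$ of weight
$\Lambda_j:=\max_{v\notin Z_j}\ell_v$.
By~\eqref{eq:basic}, every edge with an endpoint outside $Z_j$ has weight at most~$\Lambda_j$.

Fix $\sigma>0$ and \emph{tolls} $\sigma_{j,k}\in[0,\sigma]$ for $j\le q$ and $k\ge1$. A \emph{route of type $j$ from $v$} is a walk $v=w_0,\dots,w_d$, with $d\ge0$, whose last vertex lies in $Z_j$ and whose other vertices do not. Its \emph{cost} is
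\[
(j-1)\sigma+\sum_{k=1}^d\bigl(\Lambda_j-\beta_{w_{k-1}w_k}\bigr)+\sum_{k=1}^d\sigma_{j,k}.
\]
All terms here are non-negative. Let $\varphi(v)$ be the least cost of a route of any type from~$v$. Deleting a closed subwalk does not increase the cost, so the minimum is attained by a simple path.

\begin{lemma}\label{lem:phi}
We have $0\le\varphi\le n\sigma$, and $\varphi=0$ on~$Z$. Each $v\notin Z$ has a cheapest route with $1\le d<n$ edges. If this route has type $j$ and first edge $v\to w$, then:
\begin{enumerate}
\item[(i)] $\varphi(w)\le\varphi(v)-(\Lambda_j-\beta_{vw}+\sigma_{j,d})$.
\item[(ii)] For every walk $u_i\to\dots\to u_1\to u_0=v$ with $u_0,\dots,u_{i-1}\notin Z_j$,
\[
\varphi(u_i)\le\varphi(v)+\sum_{k=1}^i\bigl(\Lambda_j-\beta_{u_ku_{k-1}}+\sigma_{j,d+k}\bigr).
\]
If $u_i\in Z_j$, the right side may be reduced by $\sigma_{j,1}+\dots+\sigma_{j,d}$.
\end{enumerate}
\end{lemma}
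\begin{proof}
Routes with no edges show that $\varphi\le(j-1)\sigma$ on~$Z_j$, which gives the first assertion. From $v_p$, a route with no edges costs at least~$p\sigma$, while the single edge of weight $\Lambda_p$ into $Z_p$ costs at most~$p\sigma$. This gives the second assertion.

For (i), delete the first edge of the route. For (ii) with $u_i\notin Z_j$, prefix the walk to the route. If $u_i\in Z_j$, then $\varphi(u_i)\le(j-1)\sigma\le\varphi(v)-\sum_{k\le d}\sigma_{j,k}$, and the displayed sum is non-negative.
\end{proof}

\section{The accelerated two-phase algorithm}
In this section we prove Theorem~\ref{thm:main}. A raising pass is given a number $H\ge\|z-x^0\|$, and its task is to halve this bound. Put
\[
N=24n\lceil\log_2n\rceil,\qquad L=\lceil\log_2N\rceil,\qquad \theta=1+\frac1{2L},
\]
so that $\theta^L<2$. Throughout the pass, weights and scalings are measured in units of $H/N$. Thus $0\le h_v\le N$ at the start.

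\subsection{The operation}
Each vertex $v$ stores a \emph{table}, which is a non-decreasing step function $C_v:\ZZ\to\{0,\dots,N\}$.

To \emph{compress} such a function $g$, begin with the intervals $[k2^L,(k+1)2^L]$, $k\in\ZZ$. Bisect an interval $[a,b]$, recursively, as long as $b-a>1$ and $g(b)>\theta g(a)$. For each resulting interval $[a,b]$, the compressed function equals $g(a)$ on $[a,b)$. Let the \emph{rank} of an integer be the largest $s\le L$ such that $2^s$ divides it.

\begin{lemma}\label{lem:compress}
The compression $C$ of $g$ is non-decreasing, and $C\le g$. For every $\lambda\in\ZZ$, either $C(\lambda)=g(\lambda)$, or there is $\lambda'>\lambda$ of larger rank with $g(\lambda')\le\theta C(\lambda)$. Only $O(L^3)$ intervals are bisected.
\end{lemma}
\begin{proof}
The first assertion is clear. If $C(\lambda)\ne g(\lambda)$, then $\lambda$ lies strictly inside a final interval $[a,b]$, and we take $\lambda'=b$. Among the bisected intervals of a given length, at most one has $g(a)=0$. Across each of the others $g$ grows by a factor greater than~$\theta$, so there are at most $\log_\theta N=O(L^2)$ of them. There are $L$ lengths.
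\end{proof}

A pass sets all tables to zero and then performs $N+2n$ rounds of the following operation.

\medskip
\noindent{\bf Accelerated raising operation at $v$.}
\begin{enumerate}
\item[1.] For $\lambda\in\ZZ$, let $\widehat C(\lambda)=\min_{u:\,u\to v}\bigl(C_u(\lambda)+\lambda-\alpha^x_{uv}\bigr)$.
\item[2.] Raise $v$ by
$r=\max\bigl\{0,\ \max_{\lambda\in\ZZ}\min\{\Out_v(x)-\lambda,\ \widehat C(\lambda)\}\bigr\}$.
\item[3.] Let $C_v$ be the compression of $g(\lambda)=\min\bigl\{N,\max\{0,\lfloor\widehat C(\lambda)-r\rfloor\}\bigr\}$.
\end{enumerate}
\medskip

Here $\widehat C$ always refers to the state just before the operation. If all tables are zero then $\widehat C(\lambda)=\lambda-\In_v$, and Step~2 is the classical raising operation up to rounding.

In general $\widehat C$ is increasing and $\lambda-\In_v\le\widehat C(\lambda)\le\lambda-\In_v+N$. So the best $\lambda$ in Step~2 lies within $N$ of $(\In_v+\Out_v)/2$, and binary search finds it. Also $g$ is constant on each side of an interval of length $2N$ centered at $\In_v+r$, so only $O(1)$ of the initial intervals need attention. By Lemma~\ref{lem:compress}, the table has $O(L^3)$ steps and is computed from $O(L^3)$ values of~$\widehat C$. Each value takes one table lookup per incoming edge. This proves the bounds on storage and work in Theorem~\ref{thm:main}.

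The analysis consists of the following two propositions.

\begin{prop}\label{prop:safe}
At all times in a pass, $h_v\ge0$ for all $v$, and $C_v(\lambda)\le h_v$ whenever $\lambda\le\ell_v$.
\end{prop}

\begin{prop}\label{prop:fast}
At the end of a pass, $h_v\le N/2$ for all $v$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:safe}}
Both statements hold initially. Consider an operation at~$v$, and choose $u\to v$ with $\beta_{uv}=\ell_v$. Then $\ell_u\ge\ell_v$ by~\eqref{eq:basic}. For $\lambda\le\ell_v$ we therefore have
\[
\widehat C(\lambda)\le h_u+\lambda-(\beta_{uv}+h_u-h_v)\le h_v .
\]
For $\lambda>\ell_v$, inequality~\eqref{eq:mono} gives $\Out_v(x)-\lambda\le\ell_v+h_v-\lambda<h_v$. Hence $r\le h_v$, and the new height $h_v-r$ is non-negative. For $\lambda\le\ell_v$, the new value of $C_v(\lambda)$ is at most $\max\{0,\widehat C(\lambda)-r\}\le h_v-r$.\qed

\subsection{Proof of Proposition~\ref{prop:fast}}
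Define $\varphi$ using $\sigma=12\lceil\log_2n\rceil$ and the tolls
\[
\sigma_{j,k}=\sigma_k:=12\max\{0,\ \lceil\log_2n\rceil-\lfloor\log_2k\rfloor\}.
\]
Then $\varphi\le N/2$. The tolls are non-increasing in~$k$, and for $1\le d<n$,
\begin{equation}\label{eq:tolls}
\sigma_d\ge12,\qquad \sigma_d-\sigma_{d+i}\ge12\quad\text{for all }i\ge d .
\end{equation}
Let $s_t=\max\{0,N+2n-t\}$. We prove by induction on $t$ that
\begin{equation}\label{eq:claim}
h_v\le\varphi(v)+s_t\quad\text{for all $v$, from the end of round $t$ onward.}
\end{equation}
The case $t=N+2n$ is the proposition. The claim is trivial for $t\le2n$, and also for $v\in Z$. So let $t>2n$ and $v\notin Z$, and suppose that some operation at $v$ in round $t$ leaves $h_v>\varphi(v)+s_t$. We will trace this failure backward through the tables and reach a contradiction.

\smallskip
\emph{The first step.} Take $j,d,w$ from Lemma~\ref{lem:phi}, and put $\lambda=\lfloor\Lambda_j+\sigma_d\rfloor-1$. Thus
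\begin{equation}\label{eq:lambda}
1\le\Lambda_j+\sigma_d-\lambda<2 .
\end{equation}
Let $\tau_1$ be the moment just before the operation, and let $\delta=h_v-\varphi(v)-s_t$ at that moment. Our supposition is that $r<\delta$. By~\eqref{eq:basic}, the induction hypothesis and Lemma~\ref{lem:phi}(i),
\[
\Out_v(x)\ge\beta_{vw}+h_v-\varphi(w)-s_t-1\ge\delta+\Lambda_j+\sigma_d-1\ge\delta+\lambda .
\]
Step~2 therefore forces $\widehat C(\lambda)<\delta$. So at time $\tau_1$ some edge $u_1\to v$ satisfies
\begin{equation}\label{eq:first}
h_{u_1}-C_{u_1}(\lambda)>\varphi(v)+s_t+\lambda-\beta_{u_1v}.
\end{equation}

\emph{The backward walk.} Put $u_0=v$ and $\lambda_1=\lambda$. Given $u_i,\lambda_i,\tau_i$ with $i<2d-1$, consider the last operation at $u_i$ before~$\tau_i$, and let $\tau_{i+1}$ be the moment just before it. Every round visits every vertex, so by induction $\tau_i$ lies in round $t-i+1$ or later. Since $t>2n$, the operation exists within the pass. Let $\widehat C,r,g$ be the quantities it computes. By Lemma~\ref{lem:compress} there is $\lambda_{i+1}\ge\lambda_i$ with
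\begin{equation}\label{eq:loss}
g(\lambda_{i+1})\le\theta_i\,C_{u_i}(\lambda_i),
\end{equation}
where $C_{u_i}$ is the table at time~$\tau_i$. Here either $\lambda_{i+1}=\lambda_i$ and $\theta_i=1$, or the rank increases and $\theta_i=\theta$. Let $u_{i+1}$ attain the minimum defining $\widehat C(\lambda_{i+1})$. The rank can increase at most $L$ times, so the products $\Theta_i=\theta_1\cdots\theta_{i-1}$ all lie in $[1,2]$.

For $1\le i\le 2d-1$ define
\[
b_i=\varphi(v)+s_t+\sum_{k=1}^i\bigl(\Lambda_j-\beta_{u_ku_{k-1}}+\sigma_{d+k}+1\bigr),
\qquad
y_i=b_i-h_{u_i}+C_{u_i}(\lambda_i).
\]
Here and below, the height and table of $u_i$ are taken at time~$\tau_i$. The induction hypothesis gives $h_{u_i}\le\varphi(u_i)+s_t+i$. So, provided $u_0,\dots,u_{i-1}\notin Z_j$, Lemma~\ref{lem:phi}(ii) and~\eqref{eq:tolls} give
\begin{equation}\label{eq:ylow}
y_i\ge C_{u_i}(\lambda_i)\ge0,\qquad\text{and}\qquad y_i\ge12d\ \text{ if }u_i\in Z_j .
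\end{equation}

\emph{An upper bound on $y_i$.} Let $c_k=4$ for $k<d$ and $c_k=-4$ for $k\ge d$. We show by induction on $i\le2d-1$ that
\begin{equation}\label{eq:yup}
u_0,\dots,u_{i-1}\notin Z_j\qquad\text{and}\qquad y_i/\Theta_i<c_1+\dots+c_i .
\end{equation}
By \eqref{eq:first}, \eqref{eq:lambda} and \eqref{eq:tolls}, $y_1<3-(\sigma_d-\sigma_{d+1})\le c_1$. This is the base case.

Assume~\eqref{eq:yup} for some $i<2d-1$. Then $y_i\ge0$ by~\eqref{eq:ylow}, and
\[
y_i\le\theta_iy_i=\Theta_{i+1}\,y_i/\Theta_i<8d .
\]
So \eqref{eq:ylow} shows that $u_i\notin Z_j$. Moreover \eqref{eq:loss} and \eqref{eq:ylow} give $g(\lambda_{i+1})<8d<N$, so the truncation at $N$ in Step~3 had no effect. The height of $u_i$ before that operation was $h_{u_i}+r$. Hence, using~\eqref{eq:basic} and $\lambda_{i+1}\ge\lambda$,
\[
\theta_iC_{u_i}(\lambda_i)>\widehat C(\lambda_{i+1})-r-1
\ge C_{u_{i+1}}(\lambda_{i+1})-h_{u_{i+1}}+h_{u_i}+\lambda-\beta_{u_{i+1}u_i}-1 .
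\]
Substituting into the definition of $y_{i+1}$, and then using \eqref{eq:ylow} and \eqref{eq:lambda}, we get
\begin{align*}
y_{i+1}&<y_i+(\theta_i-1)C_{u_i}(\lambda_i)+\Lambda_j+\sigma_{d+i+1}-\lambda+2\\
&<\theta_iy_i+4-(\sigma_d-\sigma_{d+i+1}).
\end{align*}
The quantity $4-(\sigma_d-\sigma_{d+i+1})$ is always at most~4, and by~\eqref{eq:tolls} it is at most $-8$ when $i+1\ge d$. Dividing by $\Theta_{i+1}\in[1,2]$ gives $y_{i+1}/\Theta_{i+1}<y_i/\Theta_i+c_{i+1}$. This proves~\eqref{eq:yup}.

Finally, $c_1+\dots+c_{2d-1}=-4$. So $y_{2d-1}<0$, contradicting~\eqref{eq:ylow}. This proves~\eqref{eq:claim} and the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $S=\lceil\log_2(8n^2\rho/\ep)\rceil$. The algorithm performs $S$ raising passes, starting with $H=2n^2\rho$ and halving $H$ after each. It then performs $S$ lowering passes with the same values of~$H$. This makes $2S(N+2n)=O(n\log n\,\log(n\rho/\ep))$ rounds.

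By Proposition~\ref{prop:safe} we have $0\le x\le0^R$ throughout the raising phase, so every raising pass has $z=0^R$. By Propositions~\ref{prop:SS} and~\ref{prop:fast}, each value of $H$ is a valid bound, and the phase ends at a scaling $x'\ge0$ with $0^R-\ep/4\le x'\le0^R$. Next,
\[
0\le x'-(x')^L\le0^R-0^L\le2n^2\rho ,
\]
so the same argument applies to the lowering phase. It ends at $x''$ with $(x')^L\le x''\le(x')^L+\ep/4$. Since $(0^R)^L-\ep/4\le(x')^L\le(0^R)^L$, we obtain $\|x''-(0^R)^L\|\le\ep/4$. Thus every weight is within $\ep/2$ of its value under the balanced scaling $(0^R)^L$, and the imbalance is at most~$\ep$.\qed

\section{Acceleration without memory}
We now prove Theorem~\ref{thm:memless}. A raising pass is again given $H\ge\|z-x^0\|$. Put
\[
Q=96,\qquad K=\lceil\sqrt n\,\rceil,\qquad T=16Qn,\qquad B=Q^2KT,\qquad \kappa=\lceil144\ln(2S^2)\rceil ,
\]
and choose the unit of measurement so that $H=\kappa B/2$. At any time there is a set of real numbers called \emph{markers}.

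\medskip
\noindent{\bf Memoryless raising operation at $v$.} Let $r=\max\{0,(\Out_v-\In_v)/2\}$. If some marker $\lambda$ satisfies $\In_v-1\le\lambda\le\Out_v+1$, replace $r$ by $\max\{r,1\}$. Raise $v$ by~$r$.
\medskip

The pass consists of $\kappa$ \emph{blocks} of $B$ sweeps each. For each block we draw $\omega\in\{0,\dots,K-1\}$ uniformly and independently. A block consists of $QK$ \emph{laps}. In each lap, for $c=0,\dots,Q-1$ in turn, we perform $T$ sweeps with the marker set
\[
M_{\omega,c}=4(Q\omega+c)+4QK\ZZ .
\]
Testing for a marker takes $O(1)$ steps. Heights may now become negative, so we bound them on both sides.

\begin{prop}\label{prop:up}
At the end of the pass, $h_v\le H/12$ for all $v$.
\end{prop}

\begin{prop}\label{prop:down}
With probability at least $1-1/(2S^2)$, at the end of the pass $h_v\ge-H/12$ for all~$v$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:up}}
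Suppose the marker set is $M_{\omega,c}$. Let $\lambda_j$ be $4c$ plus the least element of $M_{\omega,0}$ that is at least~$\Lambda_j$. This is a marker. Define $\varphi$ using $\sigma=8QK$ and the tolls $\sigma_{j,k}=\lambda_j-\Lambda_j\in[0,\sigma]$.

We claim that if $h\le\varphi+s$ before a sweep, then $h\le\varphi+\max\{s-1,0\}$ after it. On $Z$ the heights are at most~0. Let $v\notin Z$, and suppose that $h_v>\varphi(v)+s-1$ when $v$ is visited. Take $j$ and $w$ from Lemma~\ref{lem:phi}. By~\eqref{eq:basic} and the two parts of that lemma,
\begin{align*}
\alpha^x_{vw}&>\beta_{vw}+\varphi(v)-\varphi(w)-1\ge\lambda_j-1,\\
\alpha^x_{uv}&<\beta_{uv}+\varphi(u)-\varphi(v)+1\le\lambda_j+1\qquad\text{for all }u\to v .
\end{align*}
So the marker $\lambda_j$ causes $v$ to be raised by at least~1, which proves the claim.

When $c$ changes, each toll changes by at most~$4Q$. Cheapest routes can be taken to have fewer than $n$ edges, so $\varphi$ changes by at most $4Qn=T/4$. Also $0\le\varphi\le8QKn\le B/4$. Hence a block that starts with all heights at most $s\ge0$ ends with all heights at most
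\[
\max\{s-3B/4,\,0\}+B/4=\max\{s-B/2,\,B/4\}.
\]
After $\kappa$ blocks they are at most $B/4=H/(2\kappa)\le H/12$.\qed

\subsection{Proof of Proposition~\ref{prop:down}}
In this proof $\Lambda$ ranges over the levels, of which there are at most~$n$. Consider the walks that end at~$v$, start at a vertex of level at least~$\Lambda$, and thereafter visit only vertices of level less than~$\Lambda$. Let $d_\Lambda(v)$ be the minimum of $\sum_e(\Lambda-\beta_e)$ over these walks. It is finite and non-negative, and it is zero if $\ell_v\ge\Lambda$. For a non-increasing function $\Gamma$ on the levels, put
\[
\psi_\Gamma(v)=\min_\Lambda\bigl(\Gamma(\Lambda)+d_\Lambda(v)\bigr).
\]

\begin{lemma}\label{lem:psi}
For each $v$, some level $\Lambda$ attaining this minimum satisfies
$\Out_v(z+\psi_\Gamma)\le\Lambda\le\In_v(z+\psi_\Gamma)$.
\end{lemma}
\begin{proof}
Since $\Gamma$ is non-increasing, we may choose a minimizer $\Lambda\ge\ell_v$. Every edge $v\to w$ has $\beta_{vw}\le\Lambda$, and so $d_\Lambda(w)\le d_\Lambda(v)+\Lambda-\beta_{vw}$. Hence $\beta_{vw}+\psi_\Gamma(w)-\psi_\Gamma(v)\le\Lambda$.

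Some edge $u\to v$ has $d_\Lambda(u)\le d_\Lambda(v)-(\Lambda-\beta_{uv})$. Indeed, if $\ell_v<\Lambda$ we take the last edge of an optimal walk. If $\ell_v=\Lambda$ we take an edge of weight~$\Lambda$, whose tail has level at least $\Lambda$ by~\eqref{eq:basic}. For this edge, $\beta_{uv}+\psi_\Gamma(v)-\psi_\Gamma(u)\ge\Lambda$.
\end{proof}

Call a level \emph{hot} during a sweep if it is at distance less than 2 from a marker. Start with $\Gamma=0$, and in each sweep replace $\Gamma$ by the non-increasing function
\[
\Gamma'(\Lambda)=\max_{\Lambda'\ge\Lambda}\bigl(\Gamma(\Lambda')+\mathbf 1[\Lambda'\text{ is hot}]\bigr).
\]
We claim that if $x\le z+\psi_\Gamma$ before the sweep, then $x\le z+\psi_{\Gamma'}$ throughout it. This holds when the sweep begins, since $\Gamma'\ge\Gamma$.

Consider the operation at~$v$. Let $\gamma=z_v+\psi_{\Gamma'}(v)-x_v\ge0$, and take $\Lambda$ from Lemma~\ref{lem:psi} applied to~$\Gamma'$. By~\eqref{eq:mono}, $\Out_v(x)\le\Lambda+\gamma$ and $\In_v(x)\ge\Lambda-\gamma$. So the classical amount is at most~$\gamma$, and we are done if $\gamma\ge1$. If $\Lambda$ is hot, then $\psi_{\Gamma'}(v)\ge\psi_\Gamma(v)+1$. As $v$ has not yet moved in this sweep, this gives $\gamma\ge1$. If $\Lambda$ is not hot and $\gamma<1$, then any $\lambda$ with $\In_v-1\le\lambda\le\Out_v+1$ lies in $(\Lambda-2,\Lambda+2)$ and is not a marker, so $v$ is raised only by the classical amount. This proves the claim.

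Initially $x\le z$. So at the end of the pass $-h_v\le\psi_\Gamma(v)\le\Gamma(\ell_v)$. By the recursion for~$\Gamma$, this is at most the greatest length of a \emph{chain}: a sequence of distinct sweeps in order of time, each with a chosen hot level, such that the chosen levels never increase.

The sets $M_{\omega,c}$ partition $4\ZZ$, so each level is hot for at most one pair $(\omega,c)$. Let $Y_b$ be the number of levels that are hot at some time in block~$b$. The levels are fixed before the pass begins. Hence the $Y_b$ are independent, and $\mathrm E[Y_b]\le n/K\le K$.

A lap in which a chain uses only one level contributes at most $T$ to its length. At most $Y_b$ laps of block $b$ use more than one level, and each of these contributes at most~$QT$. So block $b$ contributes at most $BX_b$, where
\[
X_b=\min\Bigl\{1,\ \frac1Q+\frac{Y_b}{QK}\Bigr\},\qquad \mathrm E[X_b]\le\frac2Q=\frac1{48}.
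\]
By the Chernoff bound, $\sum_bX_b\le\kappa/24$ except with probability at most $e^{-\kappa/144}\le1/(2S^2)$. In that case every chain has length at most $\kappa B/24=H/12$.\qed

\subsection{Proof of Theorem~\ref{thm:memless}}
Suppose $x$ is within distance $\Delta$ of a balanced scaling~$y$. A \emph{stage} consists of a raising pass followed by a lowering pass, both with $H=3\Delta$. Assume that the conclusion of Proposition~\ref{prop:down} holds in both.

Since $y-\Delta\le x\le x^R\le y+\Delta$, the bound $H$ is valid for the raising pass. That pass ends at $x'$ with $\|x'-x^R\|\le\Delta/4$. Then $\|x'-y\|\le5\Delta/4$, so $\|(x')^L-x'\|\le5\Delta/2$, and $H$ is valid for the lowering pass too. The stage ends within $\Delta/4$ of $(x')^L$, and hence within $\Delta/2$ of the balanced scaling $(x^R)^L$.

Since $0^L\le(0^R)^L\le0^R$, we may start with $\Delta=n^2\rho$. The algorithm performs $S$ stages, halving $\Delta$ after each. It ends within $\ep/8$ of a balanced scaling, so its output is $\ep$-balanced. The probability that one of the $2S$ passes fails is at most $1/S\le1/\log_2n$. The number of operations is $2S\kappa Bn=O(n^{5/2}S\log S)$.\qed

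\section{Lower bounds}
\emph{Proof of Theorem~\ref{thm:lower}.}
Take a directed $n$-cycle along which the indices at most $n/2$ alternate with the larger ones. Let $\alpha$ give weight $+1$ to $n/2$ consecutive edges and $-1$ to the others. Let $\alpha'$ give weight $+1$ to all edges. Both have imbalance at most~2. Scaling preserves the mean weight, and on an $\ep$-balanced cycle each weight is within $n\ep/2=1/4$ of the mean.

(i) Suppose $t$ classical operations $\ep$-balance $\alpha$, raising their vertices by $r_1,\dots,r_t$. The $i$th operation averages two adjacent weights, which reduces the sum of the squared weights by~$2r_i^2$. So $\sum_ir_i^2\le n/2$. The final scaling falls by at least $3/4$ along each of $n/2$ consecutive edges, so $\sum_i|r_i|\ge\sum_v|x_v|=\Omega(n^2)$. The Cauchy--Schwarz inequality gives $t=\Omega(n^3)$.

(ii) Run a local iteration on $\alpha$ and on $\alpha'$ for $t\le n^2/30$ operations, with the same indices and random bits. Let $f$ be a middle edge of the positive half of~$\alpha$. If both runs succeed, they give $f$ different weights, so the state of some endpoint of $f$ differs between them.

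A state can first differ only at an operation that reads a differing entry or a differing state. So, for large $n$, some path of $k=\lfloor n/5\rfloor$ consecutive vertices ending at an endpoint of $f$ must occur, in order, as a subsequence of the indices. There are four such paths. In cyclic order this is impossible, since a sweep advances at most two vertices along the path. In random order it has probability at most
\[
4\binom tk n^{-k}\le4\Bigl(\frac{et}{kn}\Bigr)^k=o(1).
\]
But if each run succeeds with probability at least $2/3$, then both succeed with probability at least $1/3$.\qed

\section{Open problems}
{\bf 1.}\ \ For memoryless iterations, our results place the best exponent between $2$ and $5/2$. What is it? Can a deterministic memoryless iteration achieve an exponent below~3?

{\bf 2.}\ \ Can the tables be replaced by $O(1)$ numbers per index, and can the extra factor $\log n$ in the number of rounds be removed? Either would help to make the method practical.

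{\bf 3.}\ \ Our arguments use levels, which are special to the $L_\infty$ norm. Is there a comparable speedup, with logarithmic dependence on $1/\ep$, for local balancing in $L_1$ or~$L_2$?

\end{document}
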